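\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\dd}{\mathrm d}

\title[A Short Proof of the Vanishing Discount Rates]
{A Short Proof of the Sharp Vanishing Discount Rates for Hyperbolic Aubry Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider the solutions $u_\lambda$ of $\lambda u_\lambda+H(x,Du_\lambda)=c(H)$
for a $C^2$ Tonelli Hamiltonian on a closed connected manifold, and their
limit $u_0$ as $\lambda\to0^+$. When the Aubry set consists of finitely many
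hyperbolic equilibria and periodic orbits, P.~Ni proved that
\[
  -C\lambda\le u_\lambda-u_0\le C\lambda|\log\lambda|,
\]
and that the logarithm can be dropped if $u_0$ has mean zero for every Mather
measure. We give a short proof of this theorem under the same hypotheses.
Hyperbolicity enters through one inequality, which compares the distances to
the Aubry set of three points on an orbit. Integrating it gives the linear
bounds, and iterating it gives the logarithmic bound. Equilibria and periodic
orbits are treated together, and no curve has to be modified.
\end{abstract}

\maketitle

\section{Introduction}

Lions, Papanicolaou and Varadhan \cite{LPV} solved the cell problem by adding
a discount term and letting it vanish. At the critical value $c(H)$, this
procedure relates the equation
\begin{equation*}\tag{E$_\lambda$}\label{el}
  \lambda u_\lambda+H(x,Du_\lambda)=c(H)\qquad\text{in }M,
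\end{equation*}
which has exactly one viscosity solution for $\lambda>0$, to the equation
\begin{equation*}\tag{E$_0$}\label{e0}
  H(x,Du)=c(H)\qquad\text{in }M,
\end{equation*}
which has many. After the partial results of \cite{Gomes,ISM}, Davini, Fathi,
Iturriaga and Zavidovique \cite{DFIZ} showed that, for convex coercive $H$,
the family $u_\lambda$ converges uniformly to one solution $u_0$ of
\eqref{e0}; see also \cite{MT}.

The speed of convergence depends on the dynamics near the Aubry set. Mitake
and Soga \cite{MitakeSoga} obtained error bounds under several dynamical
hypotheses. Ni \cite{Ni} found the optimal rates when the Aubry set is a
finite union of hyperbolic orbits, and showed that without hyperbolicity the
convergence can be arbitrarily slow. For the special Hamiltonians
$|p|^2-V(x)$ with nondegenerate wells, the linear rate also follows from a
brief comparison argument \cite[Section~3]{MNT}. In the related large-time
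problem, Chen and Zhu \cite{ChenZhu} obtained the rate $1/t$ for hyperbolic
Aubry sets by constructing a quadratically strict subsolution. None of these
quantitative results is used below.

\smallskip

The aim of this paper is to simplify the proof of Ni's theorem. Let $M$ be a
closed connected smooth manifold, and let $H\in C^2(T^*M)$ be a Tonelli
Hamiltonian. The Aubry set in $T^*M$ is denoted by $\tA$, and its image under
the projection $\pi:T^*M\to M$ by $\A$. The hypothesis is the following.
\begin{itemize}
\item[(A)] $\tA$ is the disjoint union of finitely many orbits
$\Gamma_1,\dots,\Gamma_N$, each of which is a hyperbolic equilibrium or a
periodic orbit that is hyperbolic within the level $H^{-1}(c(H))$.
\end{itemize}
In \cite{Ni} each $\Gamma_i$ is also required to be the lift of a static
class; we make no use of this. Let $\mu_i$ be the image under $\pi$ of the
invariant probability measure on $\Gamma_i$, and put
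$m_i:=\int_Mu_0\,\dd\mu_i$.

\begin{theorem}[Ni {\cite[Theorem~1.1]{Ni}}]\label{thm:main}
Under {\rm (A)}, there is $C>0$ such that, for all $0<\lambda\le1/2$,
\begin{equation}\label{eq:rate}
  -C\lambda\le u_\lambda-u_0\le C\lambda|\log\lambda|\qquad\text{on }M.
\end{equation}
If moreover $m_1=\dots=m_N=0$, then
\begin{equation}\label{eq:linear-rate}
  \|u_\lambda-u_0\|_\infty\le C\lambda.
\end{equation}
\end{theorem}

\begin{corollary}[Ni \cite{Ni}]\label{cor:single}
If {\rm (A)} holds with $N=1$, then \eqref{eq:linear-rate} holds.
\end{corollary}

Examples in \cite[Sections~5 and~6]{Ni} show that neither rate can be
improved. We do not revisit them.

\smallskip

The proof in \cite{Ni} derives exponential estimates near equilibria and, in
tubular coordinates, near periodic orbits. It then counts the visits of
minimizing curves to these neighborhoods. For the logarithmic bound, it
represents $u_0$ through the components with $m_i=0$ and shortens long
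minimizers by cutting and regluing them. We replace these arguments by the
three steps below, in which $c(H)=0$, $\varphi^t$ is the Hamiltonian flow, and
$d$ is the distance to $\tA$.
\smallskip

\noindent{\it Step 1.} A compactness argument gives a time $\tau$ such that,
near $\tA$,
\[
  4d\le\max\{d\circ\varphi^{\tau},\,d\circ\varphi^{-\tau}\}+C|H|.
\]
This is the only use of hyperbolicity.
\smallskip

\noindent{\it Step 2.} The discounted integral $I$ along a calibrated curve is
flow invariant up to a bounded error. Applying $I$ to Step~1 gives
$4I(d)\le2I(d)+C$, so $I(d)$ is bounded. The same invariance allows us to
replace $u_0$ by a time average which equals $m_i$ on $\Gamma_i$. Both linear
bounds follow.
\smallskip

\noindent{\it Step 3.} By iteration of Step~1, a long minimizer is
$O(\lambda)$-close to $\A$ except for a total time $O(|\log\lambda|)$. Let $w$
be a critical subsolution. At the other times, $u_\lambda-w$ takes its values
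in $N$ intervals of length $O(\lambda)$, so these times contribute only
$O(\lambda)$ to its net increase, however long they last. This gives the
logarithmic bound.
\smallskip

Several ingredients come from earlier work. From \cite{Ni} we keep the
inequalities \eqref{eq:lower}--\eqref{eq:upper}, the function $q$, the plan of
bounding $I(d)$, and the use of long minimizers of almost critical energy; we
prove what we need about each of them. Three-point inequalities are a
classical way to express hyperbolicity; compare Lewowicz's Lyapunov functions
\cite{Lewowicz} and Fathi's metric for expansive homeomorphisms
\cite{Fathi89}. Discounted occupation measures are central in \cite{DFIZ}. The
idea of exploiting the small size of the image of $\A$ under a difference of
subsolutions comes from work on the Mather quotient \cite{FFR,Sorrentino}, and
a related truncation of values appears in \cite{TranYu}.

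\subsection*{Organization of the paper}
The weak KAM background is collected in Section~\ref{sec:prelim}. Step~1 is
carried out in Section~\ref{sec:hyperbolic}, and Steps~2 and~3 in
Section~\ref{sec:proof}.

\section{Preliminary estimates}\label{sec:prelim}

From now on we assume (A) and, after subtracting a constant from $H$, that
$c(H)=0$. Let $L$ be the Lagrangian, $X_H$ the Hamiltonian vector field, and
$\varphi^t$ its flow, which is complete and of class $C^1$. We embed $T^*M$ as
a closed submanifold of a Euclidean space and set
\[
  d(z):=\min_{a\in\tA}|z-a|\qquad\text{for }z\in T^*M.
\]
Fix a period $P_i>0$ of $\Gamma_i$; for an equilibrium take $P_i=1$. Functions
on $M$ are also regarded as functions on $T^*M$ through $\pi$. The \emph{lift}
of a $C^1$ curve $\gamma$ is $Z=(\gamma,p)$ with $p=L_v(\gamma,\dot\gamma)$.
Constants denoted by $C$, or implicit in $O(\cdot)$, never depend on $\lambda$
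or on the points and curves considered.

\subsection{Variational inequalities}

We use the following standard facts, which hold for every Tonelli Hamiltonian;
see \cite{DFIZ,FathiBook,MitakeSoga}.

The functions $u_\lambda$, $0\le\lambda\le1$, are uniformly bounded and
uniformly Lipschitz. Along every $C^1$ curve $\gamma$,
\begin{equation}\label{eq:dom}
  \frac{\dd}{\dd s}u_\lambda(\gamma)+\lambda u_\lambda(\gamma)
  \le L(\gamma,\dot\gamma)\qquad\text{a.e.}
\end{equation}
For each $x\in M$ there is a \emph{$u_\lambda$-calibrated curve} ending at
$x$, that is, a $C^2$ curve $\gamma:(-\infty,0]\to M$ with $\gamma(0)=x$ for
which \eqref{eq:dom} is an equality. Its lift stays in a compact set $K$
independent of $x$ and $\lambda$, and satisfies
\begin{equation}\label{eq:char}
  \dot Z=X_H(Z)-\lambda(0,p),\qquad H(Z)=-\lambda u_\lambda(\gamma).
\end{equation}

Let $h_t(y,x)$ be the least action of a curve going from $y$ to $x$ in time
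$t$. It is attained by a curve whose lift is an orbit of $\varphi^t$. The
Peierls barrier $h:=\liminf_{t\to\infty}h_t$ is finite and continuous on
$M\times M$. By \cite{DFIZ}, $u_0(x)$ is the infimum of
$\int h(y,x)\,\dd\mu(y)$ over the projected Mather measures $\mu$, and
$\int u_0\,\dd\mu\le0$ for each such $\mu$. Under (A), these measures are the
convex combinations of the $\mu_i$. Hence
\begin{equation}\label{eq:selection}
  u_0(x)=\min_{1\le i\le N}\int_Mh(y,x)\,\dd\mu_i(y),
  \qquad\text{and}\qquad m_i\le0\ \text{ for all }i.
\end{equation}

Let $0<\lambda\le1$, and let $\gamma$ be a $u_\lambda$-calibrated curve ending
at $x$. Since $u_0$ satisfies \eqref{eq:dom} with discount $0$, we have
\[
  \frac{\dd}{\dd s}\Bigl(e^{\lambda s}(u_\lambda-u_0)(\gamma)\Bigr)
  \ge-\lambda e^{\lambda s}u_0(\gamma)\qquad\text{a.e.}
\]
If $\gamma$ is $u_0$-calibrated instead, the reverse inequality holds.
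Integrating over $(-\infty,0]$, we find
\begin{align}
  u_\lambda(x)-u_0(x)&\ge-\lambda\int_{-\infty}^0e^{\lambda s}u_0(\gamma)\,\dd s
  &&\text{if $\gamma$ is $u_\lambda$-calibrated},\label{eq:lower}\\
  u_\lambda(x)-u_0(x)&\le-\lambda\int_{-\infty}^0e^{\lambda s}u_0(\gamma)\,\dd s
  &&\text{if $\gamma$ is $u_0$-calibrated}.\label{eq:upper}
\end{align}

\subsection{A strict critical subsolution}

Fathi and Siconolfi \cite{FS} proved that there is $w\in C^1(M)$ with
$H(x,Dw(x))\le0$ on $M$, where equality holds exactly on $\A$, and that
$\tA=\{(x,Dw(x)):x\in\A\}$. Set
\[
  q(x,p):=L(x,v)-\langle Dw(x),v\rangle,\qquad\text{where }v=H_p(x,p).
\]
Fenchel's inequality gives $q(x,p)\ge-H(x,Dw(x))$, with equality exactly when
$p=Dw(x)$. So the continuous function $q$ is nonnegative and vanishes exactly
on $\tA$. Its sublevel sets are compact, because $L$ is superlinear. Therefore
\begin{equation}\label{eq:q-positive}
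  \inf\{q(z):d(z)\ge r\}>0\qquad\text{for every }r>0.
\end{equation}
The functions $f_\lambda:=u_\lambda-w$ are uniformly bounded and uniformly
Lipschitz. In terms of them, \eqref{eq:dom} reads
\begin{equation}\label{eq:f}
  \frac{\dd}{\dd s}f_\lambda(\gamma)\le q(Z)-\lambda u_\lambda(\gamma)
  \qquad\text{a.e.},
\end{equation}
with equality if $\gamma$ is $u_\lambda$-calibrated.

\begin{lemma}\label{lem:aubry}
Let $0<\lambda\le1$. For each $i$, we have $\int_Mu_\lambda\,\dd\mu_i\le0$,
and the oscillation of $f_\lambda$ on $\pi(\Gamma_i)$ is at most $C\lambda$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:f} along $\Gamma_i$, where $q=0$. Integration over a full
period gives the first claim. Any point of $\Gamma_i$ is reached from any
other in time at most $P_i$, which gives the second.
\end{proof}

\section{A local estimate near hyperbolic equilibria and periodic orbits}
\label{sec:hyperbolic}

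The set $\tA$ is a compact $C^1$ submanifold whose tangent space at $a$ is
$\R X_H(a)$. Hyperbolicity means that there is a continuous invariant
splitting
\[
  \ker\dd H(a)=E^s_a\oplus\R X_H(a)\oplus E^u_a\qquad\text{for }a\in\tA,
\]
and a constant $\kappa>0$, such that $D\varphi^t|_{E^s}$ and
$D\varphi^{-t}|_{E^u}$ have norm at most $Ce^{-\kappa t}$ for $t\ge0$. This
formulation includes equilibria, at which $\dd H(a)$ and $X_H(a)$ vanish.

\begin{lemma}\label{lem:three}
There are $\tau,\rho,C_0>0$ such that, whenever $d(z)\le\rho$,
\begin{equation}\label{eq:three}
  4d(z)\le\max\{d(\varphi^{\tau}z),\,d(\varphi^{-\tau}z)\}+C_0|H(z)|.
\end{equation}
\end{lemma}

\begin{proof}
For a tangent vector $\xi$ at $a\in\tA$, let $\|\xi\|$ be its distance to
$\R X_H(a)$. If $\xi\in\ker\dd H(a)$, its stable and unstable components
satisfy $\|\xi\|\le|\xi^s|+|\xi^u|\le C\|\xi\|$. By invariance of the
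splitting,
\[
  |\xi^s|\le Ce^{-\kappa t}\|D\varphi^{-t}\xi\|,\qquad
  |\xi^u|\le Ce^{-\kappa t}\|D\varphi^{t}\xi\|\qquad\text{for }t\ge0.
\]
We can therefore fix $\tau$ so large that
\begin{equation}\label{eq:linear}
  5\|\xi\|\le\max_\pm\|D\varphi^{\pm\tau}\xi\|
  \qquad\text{for all }a\in\tA,\ \xi\in\ker\dd H(a).
\end{equation}

If no $\rho$ and $C_0$ work for this $\tau$, there are points $z_n$ with
$r_n:=d(z_n)\to0$ and
\begin{equation}\label{eq:contra}
  \max_\pm d(\varphi^{\pm\tau}z_n)+n|H(z_n)|<4r_n.
\end{equation}
Let $a_n$ be a point of $\tA$ nearest to $z_n$. Along a subsequence,
$a_n\to a$ and $(z_n-a_n)/r_n\to\xi$. The unit vector $\xi$ is tangent to
$T^*M$ and orthogonal to $X_H(a)$, so $\|\xi\|=1$. Since $H(a_n)=0$,
\eqref{eq:contra} gives $\dd H(a)\xi=\lim H(z_n)/r_n=0$.

Let $b_n$ be a point of $\tA$ nearest to $\varphi^\tau z_n$, and write
\[
  \frac{b_n-\varphi^\tau a_n}{r_n}
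  =\frac{b_n-\varphi^\tau z_n}{r_n}
  +\frac{\varphi^\tau z_n-\varphi^\tau a_n}{r_n}.
\]
On the right, the first term has length less than $4$ by \eqref{eq:contra},
and the second tends to $D\varphi^\tau\xi$. The left side is thus a bounded
sequence of rescaled chords of $\tA$ whose endpoints tend to $\varphi^\tau a$,
so its limit points are tangent to $\tA$ there. Hence
$\|D\varphi^\tau\xi\|\le4$. In the same way $\|D\varphi^{-\tau}\xi\|\le4$,
which contradicts \eqref{eq:linear}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Weighted estimates along calibrated curves}

Let $0<\lambda\le1$ and $\nu\in\{0,\lambda\}$, and let $\gamma$ be a
$u_\nu$-calibrated curve with lift $Z$. For a continuous function $g$ on
$T^*M$, put
\[
  I(g):=\int_{-\infty}^0e^{\lambda s}g(Z(s))\,\dd s,
  \qquad\text{so that}\qquad
  |I(g)|\le\frac1\lambda\max_K|g|.
\]

\begin{lemma}\label{lem:invariance}
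If $g$ is locally Lipschitz and $|t|\le R$, then
$I(g\circ\varphi^t)=I(g)+O(1)$, with a constant depending on $g$ and $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:char}, $\dot Z=X_H(Z)+O(\lambda)$. Gronwall's inequality gives
$\varphi^t(Z(s))=Z(s+t)+O(\lambda)$ for $s\le-R$. An error $O(\lambda)$ in the
integrand changes the integral by $O(1)$, and so does the removal of a time
interval of bounded length. Thus
\[
  I(g\circ\varphi^t)
  =\int_{-\infty}^{-R}e^{\lambda s}g(Z(s+t))\,\dd s+O(1)
  =e^{-\lambda t}I(g)+O(1).
\]
Finally, $(e^{-\lambda t}-1)I(g)=O(1)$.
\end{proof}

\begin{proposition}\label{prop:weighted}
We have $I(u_0)\le C$. If all $m_i$ vanish, then $|I(u_0)|\le C$.
\end{proposition}

\begin{proof}
We first bound $I(d)$. By \eqref{eq:char}, $I(|H|)\le C$. Integrating the
equality case of \eqref{eq:f} by parts, we also get
\[
  I(q)=f_\nu(\gamma(0))-\lambda I(f_\nu)+\nu I(u_\nu)\le C.
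\]
On $K$ we have
\[
  4d\le d\circ\varphi^\tau+d\circ\varphi^{-\tau}+C_0|H|+Cq,
\]
by Lemma~\ref{lem:three} where $d\le\rho$, and by \eqref{eq:q-positive}
elsewhere. Applying $I$ and Lemma~\ref{lem:invariance} gives
$4I(d)\le2I(d)+C$. As $I(d)$ is finite, $I(d)\le C$.

Now average $u_0$ over all the periods at once:
\[
  \bar u(z):=\int_{[0,1]^N}
  u_0\bigl(\varphi^{t_1P_1+\dots+t_NP_N}z\bigr)\,\dd t_1\cdots\dd t_N.
\]
By Fubini's theorem and Lemma~\ref{lem:invariance}, $I(u_0)=I(\bar u)+O(1)$.
The function $\bar u$ is locally Lipschitz. It equals $m_i$ on $\Gamma_i$, as
one sees by integrating in $t_i$ first. Since $m_i\le0$, it follows that
$\bar u\le Cd$ on $K$, and that $|\bar u|\le Cd$ on $K$ if all $m_i$ vanish.
Both claims now follow from $I(d)\le C$.
\end{proof}

\subsection{Comparison with the Peierls barrier}

\begin{proposition}\label{prop:barrier}
For all $x,y\in M$ and $0<\lambda\le1/2$,
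\[
  u_\lambda(x)-u_\lambda(y)\le h(y,x)+C\lambda|\log\lambda|.
\]
\end{proposition}

\begin{proof}
There are arbitrarily large $t$ with $h_t(y,x)\le h(y,x)+\lambda$. For such a
$t$, let $\gamma:[0,t]\to M$ realize $h_t(y,x)$. Its lift $Z$ is an orbit of
the Hamiltonian flow, and
\begin{equation}\label{eq:q-integral}
  \int_0^tq(Z)\,\dd s=h_t(y,x)-w(x)+w(y)\le C.
\end{equation}
In particular $q\le C/t$ at some point of the orbit. By \eqref{eq:q-positive},
this point approaches $\tA\subset H^{-1}(0)$ as $t\to\infty$. Since $H(Z)$ is
constant, we can fix $t$ so large that $|H(Z)|\le\lambda$. Moreover,
\eqref{eq:q-positive} and \eqref{eq:q-integral} show that
\[
  B:=\{s\in[0,t]:d(Z(s))>\rho\}
\]
has Lebesgue measure $|B|\le C$.

Let $k:=\lceil|\log\lambda|\rceil$, so that $4^{-k}\le\lambda$. Let $G$ be the
set of $s$ such that $s+j\tau\in[0,t]\setminus B$ for every integer $j$ with
$|j|\le k$. Then
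\begin{equation}\label{eq:bad-time}
  |[0,t]\setminus G|\le(2k+1)|B|+2k\tau\le C|\log\lambda|.
\end{equation}
For $s\in G$, the numbers $D_l:=\max_{|j|\le l}d(Z(s+j\tau))$ satisfy
$D_k\le\rho$ and, by Lemma~\ref{lem:three}, $4D_l\le D_{l+1}+C_0\lambda$ for
$0\le l<k$. Hence
\[
  d(Z(s))=D_0\le4^{-k}\rho+C_0\lambda\le C\lambda.
\]

Put $F:=f_\lambda\circ\gamma$. By the last bound, Lemma~\ref{lem:aubry} and
the uniform Lipschitz continuity of $f_\lambda$, the set $F(G)$ is contained
in a union $E$ of $N$ intervals of length at most $C\lambda$. The continuous
function $\chi(r):=\min\{1,\operatorname{dist}(r,E)/\lambda\}$ vanishes on $E$
and satisfies $\int_\R(1-\chi)\,\dd r\le C\lambda$. Therefore
\[
  F(t)-F(0)\le C\lambda+\int_{F(0)}^{F(t)}\chi(r)\,\dd r
  =C\lambda+\int_0^t\chi(F)F'\,\dd s.
\]
By \eqref{eq:f}, $F'\le q(Z)+C\lambda$ almost everywhere. Since
$0\le\chi\le1$, $q\ge0$, and $\chi(F)=0$ on $G$, we obtain
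\[
  F(t)-F(0)\le C\lambda+\int_0^tq(Z)\,\dd s+C\lambda\,|[0,t]\setminus G|.
\]
Insert \eqref{eq:bad-time} and the equality in \eqref{eq:q-integral}. The
terms in $w$ cancel, and we are left with
$u_\lambda(x)-u_\lambda(y)\le h_t(y,x)+C\lambda|\log\lambda|$. The choice of
$t$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $x\in M$. Proposition~\ref{prop:weighted} with $\nu=\lambda$ and
\eqref{eq:lower} give $u_\lambda(x)-u_0(x)\ge-C\lambda$. If all $m_i$ vanish,
Proposition~\ref{prop:weighted} with $\nu=0$ and \eqref{eq:upper} also give
$u_\lambda(x)-u_0(x)\le C\lambda$. This proves \eqref{eq:linear-rate} and the
lower bound in \eqref{eq:rate}.

For the upper bound in \eqref{eq:rate}, integrate
Proposition~\ref{prop:barrier} in $y$ with respect to $\mu_i$. Since
$\int u_\lambda\,\dd\mu_i\le0$ by Lemma~\ref{lem:aubry},
\[
  u_\lambda(x)\le\int_Mh(y,x)\,\dd\mu_i(y)+C\lambda|\log\lambda|.
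\]
By \eqref{eq:selection}, the minimum of the integral over $i$ is $u_0(x)$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:single}]
By \eqref{eq:dom} with $\lambda=0$, we have $h(y,x)\ge u_0(x)-u_0(y)$. When
$N=1$, \eqref{eq:selection} then gives $u_0(x)\ge u_0(x)-m_1$ and $m_1\le0$.
So $m_1=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
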